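# Abramovich's theorem for operator bimodules without continuity or finite traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Huang, Kudaybergenov and Xu proved that an order-to-measure continuous disjointness-preserving map $E(M)\to F(N)$ between Calkin spaces is zero if $E\not\subseteq F$, when the von Neumann algebras are atomless and have equal finite total traces. We prove a dichotomy that contains this theorem and applies to every linear disjointness-preserving map on any bimodule over a σ-finite semifinite algebra, with σ-finite target. We determine exactly which atomless σ-finite algebras satisfy the vanishing theorem with no continuity assumption: the properly infinite algebras and the finite direct sums of II₁ factors. We also obtain automatic normality theorems and settle a question of those authors on positive isometries.

## 1. Introduction

Throughout, $(M,\tau)$ and $(N,\nu)$ are von Neumann algebras with faithful normal semifinite traces, and $S(M)$ is the algebra of $\tau$-measurable operators. A *bimodule* is a linear subspace $\mathcal E\subseteq S(M)$ with $M\mathcal EM\subseteq\mathcal E$.

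A *Calkin space* is a linear subspace $F\subseteq S(L_\infty(0,\infty))$ such that $g\in F$ and $\mu(f)\le\mu(g)$ imply $f\in F$. Here $\mu$ is the singular value function. It defines the bimodule $F(M)=\{x\in S(M):\mu(x)\in F\}$. A Calkin space $F$ on a finite interval $(0,a)$ is covered by passing to $\{f:\mu(f)|_{(0,a)}\in F\}$.

Write $x\perp y$ if $x^*y=xy^*=0$. A linear map is *disjointness-preserving* (DP) if $x\perp y$ implies $Tx\perp Ty$. We call it DP₊ if this is required only for positive $x,y$. **Neither term includes any continuity.** A positive map is *normal* if $0\le x_i\uparrow x$ implies $Tx_i\uparrow Tx$.

### Previous results

Abramovich [1] proved that over a finite nonatomic measure space, a nonzero order continuous DP map $E\to F$ forces $E\subseteq F$. The strongest noncommutative version I know is the following.

> **[5, Theorem 1.1].** Let $M,N$ be atomless, $\tau(1)=\nu(1)<\infty$, and $E(M)\not\subseteq F(M)$. Then every order-to-measure continuous (or normal) DP map $E(M)\to F(N)$ is zero.

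Following [1], the authors of [5] note that neither continuity nor finiteness of the trace can be dropped in general. For infinite traces they obtain an inclusion for operators of finite-trace support, again assuming continuity [5, Theorem 4.9].

Automatic continuity is known in some related settings. Burgos, Garcés and Peralta [3] proved it for surjections between von Neumann algebras that preserve orthogonality in both directions. Oikhberg and Peralta [10] proved it for maps on $L_p(M)$, $1\le p<\infty$, sending orthogonal pairs to $p$-orthogonal pairs. They assume that $M$ is a factor not of type I₂, or that $M$ acts separably and the map is bijective. Automatic normality of separable representations goes back to Feldman and Fell [6]; see [2, §6] for Takemoto's contribution and a complete statement.

### New results

**Theorem A.** *Let $\mathcal E$ be an $M$-bimodule, $F$ a Calkin space, and $T:\mathcal E\to F(N)$ a DP₊ map. Assume any one of the following:*

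1. *$M$ and $N$ are σ-finite;*
2. *$T$ is injective;*
3. *$T$ is positive and normal.*

*Then there are orthogonal central projections $z_i\in M$ with sum $1$ such that, for each $i$,*
$$T(z_i\mathcal E)=0\qquad\text{or}\qquad z_i\mathcal E\subseteq F(M).$$

Conversely, if $z$ is a central projection and $0\ne z\mathcal E\subseteq F(M)$, then $x\mapsto zx$ is a nonzero DP map into $F(M)$. So for σ-finite $M$, the existence of such a $z$ is equivalent to the existence of a nonzero DP map into $F(N)$ for some σ-finite $N$.

**Corollary B.** *Let $E,F$ be Calkin spaces with $E(M)\not\subseteq F(M)$, and let $T:E(M)\to F(N)$ be DP₊.*

1. *If $M$ is a factor and $M,N$ are σ-finite, then $T=0$.*
2. *Suppose $M$ is atomless, and either $\tau(1)<\infty$ or $M$ is properly infinite. Then $T$ is not injective. If $M,N$ are σ-finite, there are central projections $z_n\uparrow1$ with $T(z_nE(M))=0$.*

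Part 2 contains [5, Theorem 1.1]. Indeed, algebras with faithful finite traces are σ-finite, and $z_nx\uparrow x$ for $x\ge0$. Part 1 includes II$_\infty$ factors and ideals of $B(\ell_2)$.

Call $(M,\tau)$ *rigid* for a class of algebras if, for every $(N,\nu)$ in the class and all Calkin spaces with $E(M)\not\subseteq F(M)$, every DP map $E(M)\to F(N)$ is zero.

**Theorem C.** *Let $M$ be atomless and σ-finite.*

1. *$(M,\tau)$ is rigid for σ-finite algebras if and only if $M$ is properly infinite or a finite direct sum of II₁ factors.*
2. *Suppose $M_*$ is separable. Then $(M,\tau)$ is rigid for algebras with separable predual if and only if $M$ is properly infinite, or $M$ is of type II₁ and $\tau(1)<\infty$.*

In these cases continuity is in fact automatic. A *quasi-Banach bimodule* is a bimodule with a complete quasi-norm satisfying $\|axb\|\le\|a\|_\infty\|x\|\|b\|_\infty$. The quasi-norm is *order continuous* if $x_i\downarrow0$ implies $\|x_i\|\to0$.

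**Theorem D.** *Let $M$ have no abelian summand, let $\mathcal E$ be an $M$-bimodule, and let $T:\mathcal E\to S(N)$ be DP₊. Assume any one of the following:*

1. *$M,N$ are σ-finite and the finite summand of $M$ has finite-dimensional centre;*
2. *$M$ is σ-finite with no finite type I summand, and $N_*$ is separable;*
3. *$\mathcal E$ is a quasi-Banach bimodule with order continuous quasi-norm.*

*Then $T=wT_+$, where $w\in N$ is a partial isometry and $T_+$ is a positive normal linear map with $T_+x=|Tx|$ for $x\ge0$.*

**Corollary E.** *If $M$ has no abelian summand, every DP₊ map $L_p(M)\to L_q(N)$ is bounded, for $0<p<\infty$ and $0<q\le\infty$.*

Section 8 answers the question in [5, Remark 5.7(i)] of whether positive isometries into strictly monotone bimodules are automatically normal. For finite $\tau$ and σ-finite targets, they are all normal exactly when the centre of $M$ is finite-dimensional.

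Several ideas are borrowed. Testing inclusions on step functions comes from [1] and [5]. Building a Jordan homomorphism from support projections follows Yeadon [12] and [8]. Linear spans of projections are used for automatic continuity in [3]. The cardinality arguments in Section 4 follow the approach to representations initiated in [6].

## 2. Preliminaries

We use standard facts from [4] and [11]. Write $l(x)$ and $r(x)$ for the left and right supports of $x$, $e^x$ for the spectral measure of a self-adjoint $x$, and $d_x(t)$ for the trace of $e^{|x|}(t,\infty)$. A *symmetry* is a self-adjoint unitary.

If $x\perp y$, then
$$|x+y|=|x|+|y|,\qquad r(x+y)=r(x)+r(y),\qquad d_{x+y}=d_x+d_y .$$
Moreover, the partial isometries in the polar decompositions add, $x=(x+y)r(x)$, and $r(x)$ commutes with $|x+y|$.

A bimodule $\mathcal E$ is closed under adjoints and absolute values, and each corner $p\mathcal Ep$ is spanned by its positive elements. Thus a DP₊ map satisfies
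$$T(p\mathcal Ep)\perp T(q\mathcal Eq)\quad\text{for projections with }pq=0.\tag{2.1}$$
If $x\in\mathcal E_+$ and $t>0$, then $e^x(t,\infty)\in\mathcal E$. The projections in $\mathcal E$ are directed upwards, because $e\vee f-e\precsim f$.

For $x\in S(M)$ and a constant $C\geq 1$,
$$y\in F(N)\ \text{ and }\ d_x(t)\le C\,d_y(t/C)\ \text{ for all }t>0\quad\Longrightarrow\quad x\in F(M).\tag{2.2}$$
Indeed, the sum of $\lceil C\rceil$ disjoint copies of $C\mu(y)$ belongs to $F$, and its rearrangement dominates $\mu(x)$.

We use the diagonalization theorem of Kadison [9], in the general form of Heunen and Reyes [7]: *for a von Neumann algebra $A$, any commuting set of normal elements of $M_n(A)$ can be simultaneously unitarily diagonalized.*

**Lemma 2.1.** *Suppose $M$ has no abelian summand, and let $\mathcal P$ be a commuting family of projections. There are projections $e_1,e_2,e_3$ commuting with $\mathcal P$ such that $e_1+e_2+e_3=1$ and $e_j\precsim1-e_j$. If $M$ is properly infinite, there is a projection $e$ commuting with $\mathcal P$ such that $e\sim1-e\sim1$.*

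*Proof.* By type decomposition and halving, $M$ is a direct sum of algebras $M_n(A_n)$ with $2\le n<\infty$. In each summand, diagonalization gives $n$ equivalent projections that commute with $\mathcal P$ and sum to the unit. Divide them into three groups, possibly empty, each of size at most $n/2$. In the properly infinite case use $M\cong M_2(M)$. ∎

## 3. Algebraic structure

**Lemma 3.1.** *Let $A$ be a von Neumann algebra with no abelian summand, and let $T:A\to S(N)$ be DP₊. There is a Jordan $*$-homomorphism $J:A\to N$, with range commuting with $|T1|$, such that*
$$Tx=T(1)J(x)\quad(x\in A),\qquad J(p)=r(Tp)\quad\text{for projections }p.$$

*Proof.* Put $c=T1$ and $s=r(c)$. Let $B$ be the algebra of elements of $sNs$ commuting with $|c|$. The map $k\mapsto ck$ is injective on $B$. So $Tx=cJ(x)$ defines a linear map $J$ from $V=T^{-1}(cB)$ to $B$. Since $Tp\perp T(1-p)$, each projection $p$ belongs to $V$, and $J(p)=r(Tp)$.

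Let $a\in pAp$ be a self-adjoint contraction, where $p\precsim1-p$. Choose $v$ with $v^*v=p$ and $vv^*\le1-p$, and put $a'=vav^*$. The contraction $h=a-a'$ anticommutes with the symmetry
$$u=v+v^*+1-p-vv^*.$$
Set $g=u(1-h^2)^{1/2}$. Then $g\pm h$ are symmetries, so
$$h=\tfrac12(1+g+h)-\tfrac12(1+g-h)$$
is a difference of two projections. Hence $h\in V$, and $J(h)$ is a self-adjoint contraction.

Put $P=J(p)$ and $P'=J(1-p)=s-P$. Since $Ta\perp Ta'$, both right supports lie under $r(Th)\le s$. By (2.1), $Ta\perp T(1-p)$ and $Ta'\perp Tp$. Therefore $r(Ta)\le P$ and $r(Ta')\le P'$, and
$$Ta=(Th)P=cJ(h)P.$$
Also $0=T(1-p)^*Ta=|c|^2P'J(h)P$, so $P'J(h)P=0$. Thus $a\in V$, and $J(a)=PJ(h)P$ is a self-adjoint contraction.

By Lemma 2.1, every self-adjoint contraction in $A$ is a sum of three such elements $a$. So $V=A$, and $J$ is bounded and preserves adjoints. It sends orthogonal projections to orthogonal projections. Hence $J(x^2)=J(x)^2$ for self-adjoint $x$ with finite spectrum, and by continuity for all self-adjoint $x$. ∎

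From now on $T:\mathcal E\to S(N)$ is DP₊. The following observation lets us apply Lemma 3.1 to unbounded elements.

> **(∗)** If $\rho:A\to M$ is a $*$-homomorphism and $a\in\mathcal E_+$ commutes with its range, then $m\mapsto T(a\rho(m))$ is DP₊ on $A$.

**Lemma 3.2.** *Suppose $M$ has no abelian summand and $e\in\mathcal E$ is a projection. Then the conclusion of Lemma 3.1 holds for $T|_{eMe}$, with a Jordan $*$-homomorphism $J_e$.*

*Proof.* Write the abelian summand of $eMe$ as $zeMe$, where $z$ is the central support of $ze$. Since $M$ has no abelian summand, $z-ze$ also has central support $z$. The abelian projection $ze$ is therefore equivalent to some $f\le z-ze$. Then $e'=e+f$ belongs to $\mathcal E$, and $e'Me'$ has no abelian summand. Apply Lemma 3.1 to $e'Me'$ and restrict, using $J(x)=J(e)J(x)J(e)$ for $x\in eMe$. ∎

For any projection $p\in M$, whether or not it lies in $\mathcal E$, define
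$$R(p)=\bigvee_{x\in p\mathcal Ep}r(Tx),\qquad L(p)=\bigvee_{x\in p\mathcal Ep}l(Tx).$$
For a symmetry $u=2p-1$, put $R_u=R(p)-R(1-p)$ and $L_u=L(p)-L(1-p)$.

**Lemma 3.3.** *Let $p,q$ be projections, $u$ a symmetry, and $x\in\mathcal E$.*

1. *If $pq=0$, then $R(p)R(q)=0$ and $R(p+q)=R(p)+R(q)$. The same holds for $L$.*
2. *$T(pxp)=L(p)(Tx)R(p)$.*
3. *$T(uxu)=L_u(Tx)R_u$. Consequently $d_{T(uxu)}=d_{Tx}$ and $R(upu)=R_uR(p)R_u$.*

*Proof.* Suppose $pq=0$. Then $R(p)R(q)=L(p)L(q)=0$ by (2.1).

Let $y\in p\mathcal Eq$ have polar decomposition $v|y|$. There is a $*$-homomorphism $\rho:M_2(\mathbb C)\to M$ with $\rho(e_{12})=v$. Its range commutes with $a=|y|+|y^*|$, and $av=y$. By (∗) and Lemma 3.1, $Ty=T(a)J(e_{12})$, where
$$P_1:=J(e_{11})=r(T|y^*|)\le R(p),\qquad P_2:=J(e_{22})=r(T|y|)\le R(q).$$
Jordan homomorphisms preserve the product $xyz+zyx$, so $J(e_{12})=P_1J(e_{12})P_2+P_2J(e_{12})P_1$. It follows that
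$$Ty=(T|y^*|)J(e_{12})P_2+(T|y|)J(e_{12})P_1 .$$
In particular,
$$Ty=L(p)(Ty)R(q)+L(q)(Ty)R(p).$$
Splitting an element of $(p+q)\mathcal E(p+q)$ into its four corners now gives part 1. Taking $q=1-p$ gives part 2.

For $u=2p-1$ we have $uxu=2pxp+2(1-p)x(1-p)-x$. Parts 1 and 2 then give the formula in part 3. Since $L_u^2=L(1)$ and $R_u^2=R(1)$, it implies $|T(uxu)|=R_u|Tx|R_u$. The remaining assertions follow. ∎

## 4. Automatic countable additivity

Say that $R$ is *σ-additive* if $R(p_n)\downarrow0$ for every sequence of projections $p_n\downarrow0$. Say that it is *centrally σ-additive* if this holds for central $p_n$.

Below, $\sigma$ ranges over nonempty finite binary words, $|\sigma|$ is the length, and $\alpha|n$ is the initial word of length $n$ of $\alpha\in\{0,1\}^{\mathbb N}$.

**Lemma 4.1.** *Let $N$ be σ-finite and $p_n\downarrow0$. Suppose there are mutually orthogonal projections $q_\sigma\le1-p_1$ with $q_\sigma\sim p_{|\sigma|}-p_{|\sigma|+1}$. Then $R(p_n)\downarrow0$.*

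*Proof.* For each $\alpha$, adding the partial isometries that implement these equivalences produces a symmetry $u_\alpha$ exchanging $p_n-p_{n+1}$ with $q_{\alpha|n}$ for all $n$. Put $D=\bigwedge_nR(p_n)$. By Lemma 3.3,
$$R_{u_\alpha}DR_{u_\alpha}=\bigwedge_mR\Big(\sum_{n\ge m}q_{\alpha|n}\Big).$$
For $\alpha\ne\beta$, the sums on the right are orthogonal when $m$ is large. So $N$ contains uncountably many orthogonal projections equivalent to $D$. Hence $D=0$. ∎

**Proposition 4.2.** *Let $M,N$ be σ-finite. Then $R$ is σ-additive in each of these cases:*

1. *$M$ is properly infinite;*
2. *$M$ is finite and $R$ is centrally σ-additive, which is automatic if the centre is finite-dimensional;*
3. *$M$ is of type II₁ and $N_*$ is separable.*

*Proof.* **Case 1.** Let $p_n\downarrow0$. Lemma 2.1 gives $e\sim1-e\sim1$ commuting with all $p_n$. Each of $e$ and $1-e$ contains infinitely many orthogonal projections equivalent to $1$. Thus Lemma 4.1 applies to $(ep_n)$ and to $((1-e)p_n)$. Add the conclusions.

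**Case 2.** Let $p_n\downarrow0$, and let $\Delta$ be the centre-valued trace. Then $\Delta(p_n)\downarrow0$. By Egorov's theorem there are central projections $z_j\downarrow0$ such that $\|(1-z_j)\Delta(p_n)\|\to0$ as $n\to\infty$, for each $j$.

Fix $j$, and choose a subsequence $(p_n')$ of $((1-z_j)p_n)$ with $\Delta(p_n')\le8^{-n}$. Since
$$\tfrac18+\sum_{n\ge1}2^n8^{-n}<1,$$
comparison of projections lets us choose, one at a time, the projections $q_\sigma$ required in Lemma 4.1 for $(p_n')$. Thus $R(p_n')\downarrow0$. By additivity, $\bigwedge_nR(p_n)\le R(z_j)$. Now let $j\to\infty$.

**Case 3.** By case 2 it suffices to consider central $z_n\downarrow0$. We may assume $z_1=1$. Put $D=\bigwedge_nR(z_n)$. For central $z$ and $u=2p-1$,
$$R_uR(z)=R(z)R_u=R(pz)-R((1-p)z).$$
This operator depends only on $uz$. In particular, every $R_u$ commutes with $D$. Lemma 3.3 also gives $R_{uu'u}=R_uR_{u'}R_u$, and clearly $R_{-u}=-R_u$.

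Repeated halving gives infinitely many commuting unital copies of $M_2(\mathbb C)$ in $M$. The usual tensor products of Pauli matrices then give a countably infinite family $(s_\sigma)$ of pairwise anticommuting symmetries. Set
$$u_\alpha=\sum_{n\ge1}(z_n-z_{n+1})s_{\alpha|n},\qquad U_\alpha=R_{u_\alpha}D.$$
For $\alpha\ne\beta$ and large $m$ we have $u_\alpha u_\beta u_\alpha z_m=-u_\beta z_m$. Hence $U_\alpha U_\beta U_\alpha=-U_\beta$. The $U_\alpha$ are self-adjoint with $U_\alpha^2=D$, so
$$(U_\alpha-U_\beta)^2=2D\qquad(\alpha\ne\beta).$$
Represent $N$ faithfully on a separable Hilbert space. If $\xi$ were a unit vector in the range of $D$, the uncountably many vectors $U_\alpha\xi$ would have pairwise distance $\sqrt2$. So $D=0$. ∎

## 5. Proofs of Theorem A and Corollary B

The next proposition needs only finite additivity, and no σ-finiteness.

**Proposition 5.1.** *Suppose $T(\mathcal E)\subseteq F(N)$. Let $e_0\in\mathcal E$ be a nonzero projection such that $Tf\ne0$ for every nonzero projection $f\le e_0$. Then $z\mathcal E\subseteq F(M)$, where $z$ is the central support of some nonzero subprojection of $e_0$.*

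*Proof.* Shrinking $e_0$, assume $\tau(e_0)<\infty$. For projections $f\in\mathcal E$, put
$$m_n(f)=d_{Tf}(1/n)\in[0,\infty].$$
Each $m_n$ is finitely additive and monotone. By Lemma 3.3 it is invariant under conjugation by symmetries. Also $m_n\le m_{n+1}$.

**Step 1.** *There are $n$ and $0\ne e_1\le e_0$ such that $m_n(f)\ge\tau(f)/n$ for all projections $f\le e_1$.*

Suppose not. For each $n$, a maximality argument writes $e_0$ as an orthogonal sum of projections $f$ with $m_n(f)<\tau(f)/n$. A suitable finite partial sum $f_n$ satisfies
$$\tau(e_0-f_n)<2^{-n-1}\tau(e_0),\qquad m_n(f_n)\le\tau(e_0)/n.$$
Then $f=\bigwedge_nf_n$ has trace at least $\tau(e_0)/2$. For $k\le n$ we have $m_k(f)\le m_n(f_n)\le\tau(e_0)/n$. So $m_k(f)=0$ for every $k$. This means $Tf=0$, a contradiction.

Fix such $n$ and $e_1$, and let $z$ be the central support of $e_1$.

**Step 2.** *Every projection $e\in z\mathcal E$ satisfies $m_n(e)\ge\tau(e)/n$.*

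We first show that any nonzero $e\le z$ has a nonzero subprojection that is conjugate by a symmetry to a subprojection of $e_1$.

If $ee_1=0$, then $e$ and $e_1$ have nonzero equivalent subprojections. These are orthogonal, so a symmetry exchanges them.

If $ee_1\ne0$, write $h=e+e_1-1=u|h|$ with $u$ a symmetry commuting with $h$. Since $h^2e=eh^2=ee_1e$, we have
$$u(ee_1e)u=heh=e_1ee_1 .$$
So the support of $ee_1e$ is the required subprojection.

By maximality, $e$ is an orthogonal sum of such subprojections. Step 1, finite additivity and monotonicity of $m_n$, and normality of $\tau$ prove the claim.

**Step 3.** Let $x\in(z\mathcal E)_+$. Put
$$g_k=e^x(2^{k-1},2^k],\qquad y=\sum_{k\in\mathbb Z}2^kg_k .$$
Then $x\le y$. Also $y\in\mathcal E$, because $y$ is $x$ times a bounded Borel function of $x$.

Fix $t>0$ and a finite set $K\subseteq\{k:2^k>t\}$. The operator $Ty$ is the orthogonal sum of the operators $2^kTg_k$, $k\in K$, and a remainder. Hence
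$$d_{Ty}(t/n)\ge\sum_{k\in K}m_n(g_k)\ge\frac1n\sum_{k\in K}\tau(g_k).$$
Taking the supremum over $K$ gives $d_x(t)\le d_y(t)\le n\,d_{Ty}(t/n)$. By (2.2), $x\in F(M)$. ∎

**Proof of Theorem A.** By maximality, it suffices to find under each nonzero central projection $z_0$ a nonzero central projection satisfying one of the two alternatives. Replace $M,\mathcal E$ by $z_0M,z_0\mathcal E$. We may also pass to any smaller nonzero central summand. If $T=0$ there, we are done. Otherwise it suffices to find $e_0$ as in Proposition 5.1.

*Hypothesis 2.* Any nonzero projection in $\mathcal E$ will do.

*Hypothesis 1.* Let $\varphi$ be a faithful normal state on $N$. By Lemma 3.3, $z\mapsto\varphi(R(z))$ is finitely additive on central projections, so it extends to a positive functional on the centre. The singular part of this functional vanishes on some nonzero central projection [11, Theorems III.2.14 and III.3.8]. Passing to that summand, we may assume that $R$ is centrally σ-additive.

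Passing to a smaller summand, assume that $M$ is abelian, or finite with no abelian summand, or properly infinite. By Proposition 4.2, $R$ is σ-additive.

Suppose $Tx\ne0$ for some $x\ge0$, and put $e_n=e^x(1/n,n]$. Since
$$r\big(T(x-xe_n)\big)\le R\big(r(x)-e_n\big)\downarrow0,$$
we have $T(xe)\ne0$ for some $e=e_n$.

If $M$ has no abelian summand, Lemma 3.2 shows that $Te\ne0$. If $M$ is abelian, replace $T$ by $y\mapsto T(xey)$. This is a DP₊ map $\mathcal E\to F(N)$ whose support map is dominated by $R$, and hence is σ-additive. So in either case we may assume $Te\ne0$.

Let $(f_j)$ be a maximal orthogonal family of nonzero subprojections of $e$ with $Tf_j=0$. It is countable. Its sum $f$ satisfies
$$r(Tf)\le R(f-f_1-\dots-f_k)\downarrow0 .$$
So $Tf=0$. Thus $e_0=e-f$ is nonzero, and it has the required property by maximality.

*Hypothesis 3.* If $Tx\ne0$ with $x\ge0$, then $xe_n\uparrow x$ and $xe_n\le ne_n$. Hence $Te_n\ne0$ for some $n$. Repeat the preceding paragraph, using normality to get $Tf=0$. ∎

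**Lemma 5.2.** *Let $M$ be atomless, and suppose $\tau(1)<\infty$ or $M$ is properly infinite. If $zE(M)\subseteq F(M)$ for a nonzero central projection $z$, then $E(M)\subseteq F(M)$.*

*Proof.* Put $C=\tau(1)/\tau(z)$ in the first case. In the second, $\tau(z)=\infty$, and we put $C=1$. Let $x\in E(M)$. The atomless algebra $zM$ contains a trace-preserving copy of $L_\infty(0,\tau(z))$. So there is $y\in S(zM)$ with $\mu(t;y)=\mu(Ct;x)$. Then $y\in zE(M)\subseteq F(M)$ and $d_x=Cd_y$. Apply (2.2). ∎

**Proof of Corollary B.** Part 1 is immediate from Theorem A. In part 2, Lemma 5.2 excludes the second alternative of Theorem A for every $z_i\ne0$. If $T$ were injective, we would get $z_iE(M)=0$ for all $i$, contradicting $E(M)\not\subseteq F(M)$. In the σ-finite case the partition is countable, and its partial sums are the required projections. ∎

## 6. A singular map, and the proof of Theorem C

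Commutative examples showing that continuity matters are discussed in [1, §5.2]. We need a construction that works over general algebras.

**Example 6.1.** Let $p_1,p_2,\ldots\in M$ be orthogonal nonzero projections whose traces $t_n$ are finite and satisfy $t_{n+1}\le t_n/(n+1)$. Define
$$E=\Big\{f:\ \sup_n\mu(t_n;f)/n<\infty\Big\}.$$
This is a Calkin space, because $\mu(t_n;f+g)\le\mu(t_{n+1};f)+\mu(t_{n+1};g)$. The unbounded operator $x_0=\sum_nnp_n$ belongs to $E(M)$, since $d_{x_0}(n)\le2t_{n+1}\le t_n$. Thus $E(M)\not\subseteq L_\infty(M)$.

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $\pi$ be the GNS representation, on a Hilbert space $H$, of the state
$$\psi((y_n))=\lim_{n\to\omega}\tau(p_ny_n)/t_n$$
on $\ell_\infty(\mathbb N,M)$. The bounded sequences with $\tau(r(y_n))=o(t_n)$ form a two-sided ideal on which $\psi$ vanishes. So $\pi$ vanishes on this ideal. For the same reason $\pi$ vanishes on norm-null sequences.

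Call a bounded sequence $(y_n)$ in $M$ *admissible* for $x\in E(M)$ if $\tau(r(x/n-y_n))=o(t_n)$. One admissible sequence is
$$y_n=\tfrac1n\,x\,e^{|x|}[0,\mu(t_{n+1};x)].\tag{6.1}$$
Any two differ by an element of the ideal above. Hence
$$T_0x=\pi((y_n))$$
is a well-defined linear map $E(M)\to B(H)$. It has the following properties.

- It is positive and DP, because the truncations (6.1) preserve positivity and do not enlarge supports.
- It vanishes on $M$, because $(x/n)$ is admissible for bounded $x$.
- It satisfies $T_0(axb)=\pi(a)T_0(x)\pi(b)$ for $a,b\in M$, viewed as constant sequences.
- It is nonzero. The sequence $y_n=n^{-1}\sum_{k\le n}kp_k$ is admissible for $x_0$ and has $p_ny_n=p_n$, so $\psi((y_n))=1$.

If the $p_n$ are central, then $\psi$ is tracial. In that case $N_0=\pi(\ell_\infty(\mathbb N,M))''$ has a faithful normal tracial state. Moreover $\pi((p_n))=1$, so $T_0x_0=1$.

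Applied to a II₁ factor with target $B(H)$, this example shows that σ-finiteness of $N$ cannot be omitted from Theorem A(1) or Corollary B(1).

**Proof of Theorem C.** *Sufficiency.* In each listed case, Corollary B(2) gives central $z_n\uparrow1$ with $R(z_n)=0$. By Proposition 4.2, $R$ is σ-additive. Therefore $R(1)=R(1-z_n)\downarrow0$, and $T=0$. This argument applies to all DP₊ maps and does not use separability of $M_*$.

*Necessity.* Suppose $M$ is not properly infinite. Then it has a nonzero central projection $z$ with $\tau(z)<\infty$. If $\tau(1)=\infty$, then $L_\infty(M)\not\subseteq L_1(M)$, while $x\mapsto zx$ is a nonzero DP map $L_\infty(M)\to L_1(M)$. So rigidity in either sense forces $\tau(1)<\infty$.

For part 1, suppose the centre is infinite-dimensional. Then we can choose central $p_n$ in Example 6.1, and $T_0:E(M)\to L_\infty(N_0)$ violates rigidity. Hence the centre is finite-dimensional. Being finite and atomless, $M$ is then a finite direct sum of II₁ factors.

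For part 2, suppose $M$ is not of type II₁. Then it has a summand $M_d(Z)$, with $Z$ abelian and atomless. Choose the central $p_n$ in this summand. The range of $\pi$ is a nonzero quotient of $M_d(\ell_\infty(\mathbb N,Z))$, so it has a unital representation $\chi$ on $\mathbb C^d$. The map $\chi T_0:E(M)\to M_d(\mathbb C)$ is DP and sends $x_0$ to $1$. This violates rigidity, with $F=L_\infty$. ∎

In the last two counterexamples one can tensor the target with $L_\infty(0,1)$ and rescale its trace. They then satisfy every hypothesis of [5, Theorem 1.1] except continuity.

## 7. Proofs of Theorem D and Corollary E

We first establish the following property.

> **(N)** If $x\in\mathcal E_+$ and $p_n\downarrow0$ are projections commuting with $x$, then $r(T(xp_n))\downarrow0$.

Under hypotheses 1 and 2 of Theorem D, apply Proposition 4.2 to the finite and properly infinite summands. Property (N) follows because $r(T(xp_n))\le R(p_n)$.

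**Property (N) under hypothesis 3.** Apply Lemma 2.1 to the $p_n$ and the spectral projections of $x$. Treating the three sequences $(p_ne_j)_n$ separately, we may assume there is $v$ with $v^*v=p_1$ and $vv^*\le1-p_1$.

Since $\|xp_n\|\to0$, we may pass to a subsequence for which $y=\sum_nxp_n$ converges in $\mathcal E$. Put $q_0=1-p_1$ and $q_k=p_k-p_{k+1}$ for $k\ge1$. Continuity of multiplication gives
$$yq_k=q_ky=kxq_k\qquad(k\ge0).$$
As $\sum_kq_k=1$, the operator $y$ is positive, is supported by $p_1$, and commutes with
$$A=\Big\{\sum_{k\ge1}\lambda_kq_k:(\lambda_k)\in\ell_\infty\Big\}.$$
For $c_n=\sum_{k\ge n}q_k/k$ we have $yc_n=xp_n$ and $\|c_n\|_\infty\le1/n$.

Put $v_1=p_1$ and $v_2=v$, and define $\rho:M_2(A)\to M$ by $\rho((a_{ij}))=\sum v_ia_{ij}v_j^*$. Its range commutes with $a=y+vyv^*$. By (∗) and Lemma 3.1,
$$T(xp_n)=T(a)J(c_ne_{11}),\qquad\text{so}\qquad\mu(T(xp_n))\le\mu(Ta)/n.$$
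Let $D=\bigwedge_nr(T(xp_n))$. Then $(Tx)D=T(xp_n)D$ for every $n$, so $(Tx)D=0$. Since $D\le r(Tx)$, we get $D=0$. This proves (N).

Under all three hypotheses, every projection in $\mathcal E$ is σ-finite. Under hypothesis 3, an uncountable orthogonal family of nonzero subprojections would contain a sequence with quasi-norms bounded below. The tails of the sum of that sequence would contradict order continuity.

**Construction of $w$.** For a projection $e\in\mathcal E$, let $Te=w_e|Te|$ be the polar decomposition. If $e\le f\in\mathcal E$, then $Tf=Te+T(f-e)$ is an orthogonal sum, so $w_fr(Te)=w_e$. The net $(w_e)$ therefore converges strongly to a partial isometry $w\in N$ with
$$wr(Te)=w_e,\qquad w^*w=\bigvee_er(Te).$$
For $x\in(eMe)_+$, Lemma 3.2 gives
$$|Tx|=|Te|J_e(x),\qquad Tx=w|Tx|,\qquad r(Tx)\le w^*w.\tag{7.1}$$

Now let $x\in\mathcal E_+$ be arbitrary. Put $e_n=e^x(1/n,n]$ and $r_n=r(T(xe_n))$. Applying (N) to $r(x)-e_n$ shows that $r_n\uparrow r(Tx)$. Orthogonality gives $(Tx)r_n=T(xe_n)$ and $|Tx|r_n=|T(xe_n)|$. By (7.1), $(Tx-w|Tx|)r_n=0$ for all $n$. Hence $Tx=w|Tx|$ and $r(Tx)\le w^*w$.

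Thus the linear map $T_+=w^*T$ satisfies $T_+x=|Tx|$ on $\mathcal E_+$, and $T=wT_+$. It is positive and DP₊.

**Normality.** If $f_n\downarrow0$ are projections under $e\in\mathcal E$, then $J_e(f_n)=r(Tf_n)\downarrow0$ by (N). Since $e$ is σ-finite, $J_e$ is completely additive on projections, and hence normal.

Let $x\in\mathcal E_+$ and $x\ge y_i\downarrow0$, and keep the notation $e_n,r_n$. Put $Y=\inf_iT_+y_i$. The left and right support maps of the positive map $T_+$ coincide; denote them by $Q$. By Lemma 3.3(2) and (7.1),
$$Q(e_n)(T_+y_i)Q(e_n)=T_+(e_ny_ie_n)=|Te_n|^{1/2}J_{e_n}(e_ny_ie_n)|Te_n|^{1/2}\ \downarrow_i\ 0 .$$
So $YQ(e_n)=0$ for every $n$. On the other hand,
$$r(Y)\le r(T_+x)=\bigvee_nr_n\le\bigvee_nQ(e_n).$$
Therefore $Y=0$, and $T_+$ is normal. This proves Theorem D. ∎

**Proof of Corollary E.** Theorem D(3) applies. If $T$ were unbounded, there would be $x_n\ge0$ such that $x=\sum_nx_n$ converges in $L_p(M)$ and $\|Tx_n\|_q\to\infty$. But $\|Tx_n\|_q=\|T_+x_n\|_q\le\|T_+x\|_q<\infty$. ∎

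The hypothesis on $M$ cannot simply be dropped. Take a nonzero linear functional on $\ell_p$ that kills every sequence whose zero set belongs to a fixed free ultrafilter. It is DP and unbounded.

## 8. Positive isometries

A norm is *strictly monotone* if $0\le a\le b$ and $a\ne b$ imply $\|a\|<\|b\|$.

**Theorem F.** *Let $T:\mathcal E\to\mathcal G$ be a positive linear isometry from a normed $M$-bimodule into a normed $N$-bimodule with strictly monotone norm.*

1. *Suppose $\mathcal E=E(M)$ and $\mathcal G=F(N)$ as sets. If $M$ is a factor, or is atomless and either properly infinite or of finite total trace, then $E(M)\subseteq F(M)$.*
2. *If $M,N$ are σ-finite and the finite summand of $M$ has finite-dimensional centre, then $T$ is normal.*

*Conversely, if $\tau(1)<\infty$ and $M$ has infinite-dimensional centre, there is such an isometry that is not normal, with $\mathcal E,\mathcal G$ Banach and $\nu(1)<\infty$.*

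Part 1 extends [5, Theorem 5.8], which treats $M=N$ atomless with finite trace. Part 2 and the converse answer the question in [5, Remark 5.7(i)].

*Proof.* The map $T$ is DP₊ by [5, Theorem 1.3]. Here is a shortened form of that argument. Let $x,y\ge0$ with $xy=0$. Put $a=Tx$, $b=Ty$, $p=e^{a-b}(0,\infty)$ and $q=1-p$. Then
$$c:=p(a+b)p+q(a+b)q=|a-b|+2(pbp+qaq).$$
Since $c$ is an average of two unitary conjugates of $a+b$,
$$\|c\|\le\|a+b\|=\|x+y\|=\|x-y\|=\big\||a-b|\big\|.$$
Strict monotonicity forces $pbp=qaq=0$. Thus $pb=aq=0$, and $ab=0$.

Part 1 now follows from Theorem A(2) and Lemma 5.2.

In part 2, the abelian summand of $M$ is finite-dimensional, so $T$ is normal on it. On the complementary summand Theorem D(1) applies, and $T=T_+$ because $T$ is positive.

For the converse, use Example 6.1 with central $p_n$. Consider the Marcinkiewicz norm
$$\|x\|_0=\sup_n\frac1{nt_n}\int_0^{t_n}\mu(s;x)\,ds .$$
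We have $\mu(t_n;x)\le n\|x\|_0$. Conversely, if $\mu(t_n;x)\le Cn$ for all $n$, then
$$\int_0^{t_n}\mu(s;x)\,ds\le C\sum_{k\ge n}(k+1)t_k\le6Cnt_n .$$
So $E(M)$ is the Banach space defined by $\|\cdot\|_0$. It embeds continuously in $L_1(M)$ because $\tau$ is finite. By (6.1), $\|T_0x\|_\infty\le2\|x\|_0$.

Let $N=M\oplus N_0$ and $\mathcal G=E(M)\oplus L_1(N_0)$, with
$$\|x\oplus y\|=\|x\|_0+\|x\|_1+\|y\|_1 .$$
This is a Banach $N$-bimodule with strictly monotone norm.

Define $Tx=x\oplus T_0x$, and give $\mathcal E=E(M)$ the norm $x\mapsto\|Tx\|$. This norm is equivalent to $\|\cdot\|_0$. It is a bimodule norm because $T_0(axb)=\pi(a)T_0(x)\pi(b)$. Thus $T$ is a positive isometry of Banach bimodules.

It is not normal: $T_0$ vanishes on the bounded partial sums increasing to $x_0$, whereas $T_0x_0=1$. ∎
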